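# On the congruence subgroup problem and the étale homotopy type of the moduli of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two questions about mapping class groups are open in every genus $g\geq 3$: whether they have the congruence subgroup property, and whether $\mathcal M_g$ is an étale $K(\pi,1)$. We prove that a positive answer to the second forces the congruence kernels to be acyclic. It therefore implies the congruence subgroup property for all solvable covers of congruence covers, and reduces the full property to maximal subgroups. Neither question is settled here.

**Contents.** 1. Introduction. 2. Fixed points in profinite towers. 3. The congruence kernel. 4. Proof of the main results.

## 1. Introduction

This article links two problems about the finite covers of the moduli stacks of curves. We work in the following setting.

**1.1.** Let $g\geq2$ and $n\geq0$. Let $\pi_{g,n}$ be the fundamental group of an oriented surface of genus $g$ with $n$ punctures, and let $\Gamma_{g,n}$ be its pure mapping class group. We omit $n$ when it is zero.

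The outer action of $\Gamma_{g,n}$ on $\pi_{g,n}$ extends to profinite completions. Writing $\check\Gamma_{g,n}$ for the image of $\widehat\Gamma_{g,n}$ in $\operatorname{Out}(\widehat\pi_{g,n})$, we obtain an exact sequence
$$1\to K_{g,n}\to\widehat\Gamma_{g,n}\to\check\Gamma_{g,n}\to1 .$$
The *congruence kernel* $K_{g,n}$ does not depend on $n$ (Lemma 3.2). A subgroup of finite index in $\Gamma_{g,n}$ is a *congruence subgroup* if its closure contains $K_{g,n}$.

**Congruence Subgroup Problem** (Ivanov, see [Iva06]). *Is $K_g$ trivial?*

The answer is positive in genus $2$, and for the analogous groups in genus $0$ and $1$, by work of Diaz–Donagi–Harbater, Asada, Boggi and Hoshi–Mochizuki [DDH89, Asa01, Bog09, HM11].

### §1.1. The $K(\pi,1)$ problem

**Definition 1.2** (Serre). Let $p$ be a prime. A group $\Gamma$ is *$p$-good* if $H^*(\widehat\Gamma,M)\to H^*(\Gamma,M)$ is an isomorphism for every finite $p$-primary $\Gamma$-module $M$. It is *good* if it is $p$-good for all $p$.

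By Oda [Oda97], the étale homotopy type of the moduli stack $\mathcal M_g$ over $\mathbf C$ is the profinite completion of $B\Gamma_g$. So the next question has two equivalent forms.

**$K(\pi,1)$ Problem** (see [LS06]). *Is $\Gamma_g$ good? Equivalently, is $\mathcal M_g$ an étale $K(\pi,1)$?*

This too is known only in genus at most $2$.

### §1.2. Overview of results

Goodness says that cohomology classes of positive degree die in *some* finite cover. It gives no control over that cover. Our first result shows that, after lowering the genus, the cover can be taken to be a congruence cover.

**Theorem A** (4.4). *Let $g\geq2$, let $p$ be a prime, and let $r\geq2$ be an integer, even if $p=2$. Put*
$$h=pg+\tfrac12(p-1)(r-2).$$
*Assume that $\Gamma_h$ is $p$-good. Then, for every $n$, every class of positive degree in the mod $p$ cohomology of a congruence subgroup of $\Gamma_{g,n}$ vanishes on a smaller congruence subgroup. In particular,*
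$$H^1(K_g,\mathbf F_p)=H^2(K_g,\mathbf F_p)=0 .$$

For example, one may take $h=pg$. Letting $p$ vary gives our second result.

**Theorem B** (4.5). *Assume that $\mathcal M_h$ is an étale $K(\pi,1)$ for all sufficiently large $h$. Then the following hold for all $g\geq2$ and $n\geq0$.*

1. *The map $H^*(\check\Gamma_{g,n},M)\to H^*(\Gamma_{g,n},M)$ is an isomorphism for every finite $\check\Gamma_{g,n}$-module $M$.*
2. *If $U\subset\Gamma_{g,n}$ is a congruence subgroup and $V\triangleleft U$ has finite solvable quotient, then $V$ is a congruence subgroup.*
3. *The group $\Gamma_{g,n}$ has the congruence subgroup property if and only if its maximal subgroups of finite index are congruence subgroups.*
4. *If $\mathcal M_g$ is also an étale $K(\pi,1)$, then $H^i(K_g,\mathbf F_p)=0$ for all $i>0$ and all $p$.*

**Remark 1.3.**

(a) Read backwards, Theorem A is an unconditional obstruction. A single non-trivial abelian quotient of a single $K_g$ would answer the $K(\pi,1)$ Problem negatively in infinitely many genera (Corollary 4.6).

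(b) For arithmetic groups the two properties conflict: the congruence subgroup property rules out goodness [GJZ08]. For mapping class groups, Theorem B shows that goodness implies part of the congruence subgroup property.

(c) We do not prove that goodness implies $K_g=1$. The method is cohomological and cannot exclude non-abelian simple quotients of $K_g$.

### §1.3. Related work

The closest result is also conditional. Wilton [Wil24] deduced the congruence subgroup property from the hypothesis that all hyperbolic groups are residually finite. Our hypothesis concerns only mapping class groups, and our conclusion is weaker. We know of no earlier implication between the two problems above.

Comparing torsion in a good group with torsion in its completion through high-degree cohomology is an established technique. See Scheiderer's appendix to [LS97] and Minasyan–Zalesskii [MZ16]. Proposition 2.4 belongs to this circle of ideas, and Proposition 2.6 is a profinite form of Gottlieb's theorem [Got65].

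Proposition 3.5 is modelled on the classical way of proving centrality of arithmetic congruence kernels, by commuting them with unipotent generators (compare [BMS67]). Disc-pushing maps take the place of the unipotents.

### §1.4. Linear overview

In §2 we show that a $p$-good group induces a cohomologically good topology on the centraliser of an element of order $p$. In §3 we show that the congruence kernel of a subsurface becomes central in any closed surface of larger genus. In §4 we apply both statements to the deck transformation of a cyclic branched cover.

**Notation and conventions.**

1. The prime $p$ is fixed, and cohomology has coefficients in $\mathbf F_p$ unless others are indicated.
2. Cohomology, quotients and homomorphisms of profinite groups are continuous.
3. For a compact surface $\Sigma$, the group $\Gamma(\Sigma)$ consists of the mapping classes fixing $\partial\Sigma$ pointwise. The Dehn twist about a curve $c$ is $T_c$. We use [FM12] for standard facts.

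## 2. Fixed points in profinite towers

This section contains the homotopy theory that we need.

### §2.1. Cohomology of towers

**Definition 2.1.** A *tower* in a group $\Gamma$ is a non-empty set $\mathcal U$ of subgroups of finite index, any two of which contain a third. Its cohomology is
$$H^i(\mathcal U)=\operatorname*{colim}_{U\in\mathcal U}H^i(U),$$
formed along restriction maps. The tower is *acyclic* if $H^i(\mathcal U)=0$ for all $i>0$.

**Recollection 2.2** ([Ser97, I.2.6]). Let $\Gamma\to G$ be a homomorphism with dense image in a profinite group, and let $\mathcal U$ be the tower of preimages of open subgroups. Then $\mathcal U$ is acyclic if and only if $H^*(G,M)\to H^*(\Gamma,M)$ is an isomorphism for every finite $p$-primary $G$-module $M$.

In particular, $\Gamma$ is $p$-good if and only if the tower of all its finite-index subgroups is acyclic. This property passes to subgroups of finite index.

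For any group $U$, the map $H^i(\widehat U)\to H^i(U)$ is bijective for $i=1$ and injective for $i=2$. Free groups of finite rank and surface groups are good.

**Lemma 2.3.** *Let $1\to\pi\to E\to\Gamma\to1$ be exact, with $\pi=\pi_{g,n}$. Let $\mathcal V$ be a tower in $E$, and let $\mathcal U$ be its image in $\Gamma$. Assume that the groups $V\cap\pi$, for $V\in\mathcal V$, are cofinal among the finite-index subgroups of $\pi$. Then $H^*(\mathcal U)\to H^*(\mathcal V)$ is an isomorphism.*

*Proof.* Write $\overline V$ for the image of $V$ in $\Gamma$, and take the colimit of the Hochschild–Serre spectral sequences
$$H^a\bigl(\overline V,H^b(V\cap\pi)\bigr)\Longrightarrow H^{a+b}(V).$$
Let $b>0$. The group $H^b(V\cap\pi)$ is finite and $\pi$ is good, so it maps to zero in $H^b(V'\cap\pi)$ for some $V'\subset V$ in $\mathcal V$. Hence only the row $b=0$ survives in the colimit. ∎

### §2.2. Centralisers

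By the Sullivan conjecture, proved by Miller, Lannes and Carlsson, the fixed set of a finite $p$-group on a finite-dimensional complex is determined $p$-adically by the homotopy action. We apply this principle to the limit of a tower of finite covers. Since our limit is acyclic, the classical localisation theorem suffices.

**Proposition 2.4.** *Let $\Lambda$ be a virtually torsion-free group admitting a contractible, finite-dimensional $\Lambda$-CW complex $\mathcal T$ with finite stabilisers. Let $s\in\Lambda$ have order $p$, and let $C$ be its centraliser. If $\Lambda$ is $p$-good, then the tower*
$$\{\,C\cap N : N\subset\Lambda\text{ of finite index}\,\}$$
*in $C$ is acyclic.*

*Proof.* We may let $N$ range over the torsion-free normal subgroups of finite index. Put
$$P=\langle s\rangle,\qquad X_N=\mathcal T/N,\qquad F_N=(X_N)^P .$$
Then $X_N$ is both a $K(N,1)$ and a $P$-CW complex, and the transition maps are $P$-equivariant.

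Fix $m>\dim\mathcal T$. Since $P$ acts freely on $X_N\setminus F_N$, restriction gives an isomorphism in Borel cohomology [Bro82, VII.10]:
$$H^m_P(X_N)\xrightarrow{\ \sim\ }H^m_P(F_N)=\bigoplus_{i\geq0}H^{m-i}(P)\otimes H^i(F_N).$$
It is natural in $N$.

Now pass to the colimit. By $p$-goodness, $\operatorname{colim}_N H^b(X_N)=0$ for $b>0$. The cohomology of the finite group $P$ commutes with filtered colimits of modules. So the spectral sequence of the Borel fibration gives
$$\operatorname*{colim}_N H^m_P(X_N)=H^m(P)=\mathbf F_p .$$
Every $H^{m-i}(P)$ with $0\leq i\leq m$ is one-dimensional. Therefore
$$\sum_{i\geq0}\dim\operatorname*{colim}_N H^i(F_N)=1 .$$

By Smith's theorem, $\mathcal T^s$ is non-empty and $\mathbf F_p$-acyclic. In particular each $F_N$ is non-empty, and the constant functions already contribute $1$ to this sum. Thus
$$\operatorname*{colim}_N H^i(F_N)=0\qquad(i>0).\tag{2.5}$$

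The preimage of $F_N$ in $\mathcal T$ is the union of the subcomplexes $\mathcal T^t$ for $t\in sN$. These are pairwise disjoint, because $N$ acts freely. An element $\nu\in N$ carries $\mathcal T^s$ to $\mathcal T^{\nu s\nu^{-1}}$. Consequently
$$F_N^0=\mathcal T^s/(C\cap N)$$
is open and closed in $F_N$, and the transition maps respect these subspaces. Since $\mathcal T^s$ is acyclic, $H^*(F^0_N)=H^*(C\cap N)$.

The restrictions $H^i(F_N)\to H^i(C\cap N)$ are therefore surjective and compatible in $N$. The proposition follows from (2.5). ∎

### §2.3. Centres

**Proposition 2.6.** *Let $\Lambda$ be a $p$-good group having a finite classifying complex $X$ with $\chi(X)\neq0$. Then $\widehat\Lambda$ has trivial centre.*

*Proof.* Suppose that $z\neq1$ is central. Choose $N\triangleleft\Lambda$ of finite index with $z\notin\widehat N$. Let $X_N\to X$ be the corresponding cover, and let $\bar z\in\Lambda/N$ be the deck transformation defined by $z$.

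Conjugation by $z$ is the identity on $\widehat N$. The isomorphisms
$$H^*(\widehat N,\mathbf Z/p^j)\cong H^*(X_N,\mathbf Z/p^j)$$
are $\Lambda/N$-equivariant, so $\bar z$ acts trivially on the right-hand side for every $j$. Since $X_N$ is a finite complex, $\bar z$ acts trivially on $H^*(X_N,\mathbf Q_p)$. Its Lefschetz number is therefore $\chi(X_N)\neq0$.

But $\bar z$ is a non-trivial deck transformation and has no fixed point. This is a contradiction. ∎

**Recollection 2.7.** Let $h\geq2$. Teichmüller space with an invariant triangulation is a contractible, finite-dimensional $\Gamma_h$-CW complex with finite stabilisers.

The kernel $\Gamma_h[3]$ of the action on the first homology mod $3$ is torsion-free and has a finite classifying complex [Iva02]. Its Euler characteristic is non-zero, because $\chi(\Gamma_h)=\zeta(1-2h)/(2-2h)$ by Harer–Zagier [HZ86].

So if $\Gamma_h$ is $p$-good, then Proposition 2.4 applies to $\Gamma_h$ and Proposition 2.6 applies to $\Gamma_h[3]$.

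## 3. The congruence kernel

No goodness assumption on mapping class groups is made in this section.

### §3.1. Punctures and boundary

Let $\mathcal C_{g,n}$ be the tower of congruence subgroups of $\Gamma_{g,n}$. We use the following theorem, whose case $n=0$ rests on [HM11].

**Theorem 3.1** (procongruence Birman sequence, [Bog14, Cor. 4.7]). *Forgetting a puncture induces an exact sequence*
$$1\to\widehat\pi_{g,n}\to\check\Gamma_{g,n+1}\to\check\Gamma_{g,n}\to1 .$$

**Lemma 3.2.** *Forgetting a puncture induces isomorphisms*
$$K_{g,n+1}\cong K_{g,n}\qquad\text{and}\qquad H^*(\mathcal C_{g,n})\cong H^*(\mathcal C_{g,n+1}).$$

*Proof.* Completing the discrete Birman sequence gives an exact sequence
$$\widehat\pi_{g,n}\to\widehat\Gamma_{g,n+1}\to\widehat\Gamma_{g,n}\to1 .$$
It maps onto the sequence of Theorem 3.1, by the identity on the first term. Hence its first arrow is injective, and a diagram chase gives the first isomorphism.

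Theorem 3.1 also says that $\mathcal C_{g,n+1}$ has image $\mathcal C_{g,n}$ and induces the full profinite topology on $\pi_{g,n}$. So Lemma 2.3 gives the second isomorphism. ∎

From now on, let $\Sigma$ be a compact surface of genus $g$ with one boundary component. Let $\pi$ be its fundamental group, based on the boundary, and put
$$K(\Sigma)=\ker\bigl(\widehat{\Gamma(\Sigma)}\to\operatorname{Aut}(\widehat\pi)\bigr).$$

**Lemma 3.3.** *For $n\geq1$, gluing a disc with $n$ punctures to $\Sigma$ induces a surjection $K(\Sigma)\to K_{g,n}$.*

*Proof.* We have $\pi_{g,n}=\pi*F_{n-1}$, with $\Gamma(\Sigma)$ acting trivially on the second factor. So $K(\Sigma)$ maps into $K_{g,n}$. By Lemma 3.2, it suffices to prove surjectivity for $n=1$.

Let $k\in K_{g,1}$, and lift it to $\tilde k\in\widehat{\Gamma(\Sigma)}$. Then $\tilde k$ acts on $\widehat\pi$ as conjugation by some element $x$. Since $\tilde k$ fixes the boundary loop $\partial$, the element $x$ centralises $\partial$.

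Cuspidal inertia subgroups of profinite hyperbolic surface groups equal their own commensurators [Moc07, Prop. 1.2]. Hence $x$ lies in the closure of $\langle\partial\rangle$. The boundary twist acts as conjugation by $\partial^{\pm1}$ and is trivial in $\Gamma_{g,1}$. Multiplying $\tilde k$ by a suitable profinite power of this twist gives a lift of $k$ in $K(\Sigma)$. ∎

### §3.2. Adding a handle

**Recollection 3.4** (Lickorish). The mapping class group of a closed surface of genus $h$ is generated by the twists about curves
$$a_1,\dots,a_h,\qquad b_1,\dots,b_h,\qquad c_1,\dots,c_{h-1}.$$
Here $(a_i,b_i)$ is a geometric symplectic basis, and $c_i$ is a band sum of $b_i$ and $b_{i+1}$. The curve $c_i$ meets each of $a_i$ and $a_{i+1}$ once and is disjoint from the other curves in the list.

**Proposition 3.5.** *Let $\Sigma$ be embedded in a closed oriented surface $S$ of genus $h>g$. Then the image of $K(\Sigma)$ in $\widehat\Gamma_h$ is central, and it acts trivially on $H_1(S,\widehat{\mathbf Z})$.*

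*Proof.* Let $\Sigma^c$ be the closure of $S\setminus\Sigma$. Fix an element of $K(\Sigma)$ and let $k\in\widehat\Gamma_h$ be its image. It acts trivially on both summands of
$$H_1(S,\widehat{\mathbf Z})=H_1(\Sigma,\widehat{\mathbf Z})\oplus H_1(\Sigma^c,\widehat{\mathbf Z}),$$
which proves the second assertion.

Let $Z\subset\Gamma_h$ be the subgroup of elements that commute with $k$ in $\widehat\Gamma_h$. It contains all mapping classes supported in $\Sigma^c$. We show that it contains the Lickorish generators.

Choose these generators so that $a_i,b_i$ ($i\leq g$) and $c_i$ ($i<g$) lie in $\Sigma$, the curve $c_g$ crosses $\partial\Sigma$ twice, and the remaining curves lie in $\Sigma^c$. Put $a=a_{g+1}$ and $b=b_{g+1}$.

The core of the band defining $c_g$ meets $\Sigma^c$ in an arc $\alpha$ from $\partial\Sigma$ to $b$, disjoint from $a$. Enlarge $\Sigma$ by the pair of pants determined by $\partial\Sigma\cup\alpha\cup b$. This gives a subsurface $\Sigma'$ of genus $g$ with two boundary components, one of which is $b$.

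*Step 1: the disc-pushing subgroup lies in $Z$.*

Let $D\subset\Gamma(\Sigma')$ be the kernel of capping $b$ with a disc. By [FM12, §4.2] there is a central extension
$$1\to\langle T_b\rangle\to D\to\pi\to1 ,$$
where $\alpha$ is used to identify base points. The subgroup $\Gamma(\Sigma)$ normalises $D$ and centralises $T_b$. The induced action on the quotient $\pi$ is the natural one.

In any finite quotient of $\Gamma_h$, the image of $D$ modulo that of $\langle T_b\rangle$ is thus a $\Gamma(\Sigma)$-equivariant finite quotient of $\pi$. The element $k$ acts trivially on it. Hence, for each $u\in D$, there is $\lambda\in\widehat{\mathbf Z}$ such that
$$kuk^{-1}u^{-1}=T_b^{\lambda}\quad\text{in }\widehat\Gamma_h .$$

The left-hand side acts trivially on $H_1(S,\widehat{\mathbf Z})$, because $k$ does. The right-hand side sends $[a]$ to $[a]\pm\lambda[b]$. So $\lambda=0$ and $u\in Z$.

*Step 2: the remaining twists lie in $Z$.*

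Let $\gamma\subset\Sigma$ be a non-separating simple closed curve. Prolong $\alpha$ inside $\Sigma$ to an embedded arc that ends on $\gamma$ and is otherwise disjoint from it. Let $\gamma'$ be the band sum of $\gamma$ and $b$ along this arc.

The curves $\gamma,\gamma',b$ bound a pair of pants in $\Sigma'$. So $\gamma$ and $\gamma'$ become isotopic when $b$ is capped, and
$$u=T_\gamma^{-1}T_{\gamma'}\in D .$$
By Step 1, $u\in Z$. Also $T_a\in Z$, since $a\subset\Sigma^c$.

The curve $a$ meets $\gamma'$ once, and $\gamma$ is disjoint from both $a$ and $\gamma'$. The braid relation gives
$$uT_au^{-1}=T_{\gamma'}T_aT_{\gamma'}^{-1}=T_a^{-1}T_{\gamma'}T_a .$$
Therefore $T_{\gamma'}\in Z$, and then $T_\gamma=T_{\gamma'}u^{-1}\in Z$.

This applies to every Lickorish curve in $\Sigma$. For $\gamma=b_g$ we may choose the arc so that $\gamma'=c_g$. So $Z=\Gamma_h$, and $k$ is central in $\widehat\Gamma_h$ by density. ∎

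## 4. Proof of the main results

### §4.1. A cyclic cover

Let $g,p,r,h$ be as in Theorem A.

**Construction 4.1.** Let $S_g$ be the closed surface obtained from $\Sigma$ by attaching a disc with $r$ marked points. Choose $r$ non-zero elements of $\mathbf Z/p$ with sum zero, which is possible by the assumption on $r$. They define a homomorphism
$$\phi\colon\pi_{g,r}\to\mathbf Z/p$$
that is trivial on $\pi$ and takes the chosen values on loops around the marked points.

Let $S\to S_g$ be the associated cyclic branched cover. By Riemann–Hurwitz, $S$ has genus $h$. Let $s\in\Gamma_h$ be the class of a generating deck transformation, and let $C$ be its centraliser.

**Recollection 4.2** (Birman–Hilden, Maclachlan–Harvey [BH73, MH75]). Every element of $C$ is represented by a homeomorphism that commutes with the deck group. Passing to the quotient identifies $C/\langle s\rangle$ with the stabiliser of $\phi$ in the mapping class group of $S_g$ with its unordered marked points.

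Let $C_0\subset C$ be the finite-index subgroup fixing each marked point. We obtain homomorphisms
$$q\colon C_0\to\Gamma_{g,r},\qquad\bar q\colon C\to\Gamma_g .$$
The map $q$ has kernel $\langle s\rangle$ and image of finite index. On $C_0$, the map $\bar q$ is $q$ followed by forgetting the punctures.

The next proposition compares the topology that $\widehat\Gamma_h$ induces on $C$ with the congruence topologies downstairs.

**Proposition 4.3.**

1. *For every $U\in\mathcal C_g$ there is a finite-index subgroup $N\subset\Gamma_h$ with $\bar q(C\cap N)\subset U$.*
2. *If $\Gamma_h$ is $p$-good, then $q(C_0\cap N)\in\mathcal C_{g,r}$ for every finite-index subgroup $N\subset\Gamma_h$.*

*Proof.* (1) Choose a characteristic subgroup $R\subset\pi_g$ of finite index such that $U$ contains the kernel of $\Gamma_g\to\operatorname{Out}(\pi_g/R)$. The map $\pi_h\to\pi_g$ induced by $S\to S_g$ is surjective, because $\Sigma$ lifts to $S$.

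Choose a characteristic subgroup $R'\subset\pi_h$ of finite index that maps into $R$. Let $N$ be the kernel of $\Gamma_h\to\operatorname{Out}(\pi_h/R')$. An element $c\in C\cap N$ acts on $\pi_h/R'$ by an inner automorphism. Hence $\bar q(c)$ acts on the quotient $\pi_g/R$ by an inner automorphism, and so lies in $U$.

(2) The preimage of $\Sigma$ in $S$ consists of $p$ disjoint copies of $\Sigma$, permuted cyclically by the deck group. They give homomorphisms $\iota_1,\dots,\iota_p\colon\Gamma(\Sigma)\to\Gamma_h$ with commuting images. Their product is a homomorphism
$$\Delta\colon\Gamma(\Sigma)\to C_0,\qquad f\mapsto\iota_1(f)\cdots\iota_p(f),$$
and $q\circ\Delta$ is the gluing map of Lemma 3.3.

By Proposition 3.5, each $\widehat\iota_j(K(\Sigma))$ lies in the centre of $\widehat{\Gamma_h[3]}$. This centre is trivial by Proposition 2.6 and Recollection 2.7. Thus
$$\widehat\Delta(K(\Sigma))\subset\ker\bigl(\widehat{C_0}\to\widehat\Gamma_h\bigr).$$

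In particular, $\widehat\Delta(K(\Sigma))$ lies in the closure of $C_0\cap N$ in $\widehat{C_0}$. So the closure of $q(C_0\cap N)$ in $\widehat\Gamma_{g,r}$ contains $\widehat q\,\widehat\Delta(K(\Sigma))$, which equals $K_{g,r}$ by Lemma 3.3. Since $q(C_0\cap N)$ has finite index, it is a congruence subgroup. ∎

### §4.2. Proofs of Theorems A and B

**Theorem 4.4** (Theorem A). *If $\Gamma_h$ is $p$-good, then $\mathcal C_{g,n}$ is acyclic for every $n$, and $H^1(K_g)=H^2(K_g)=0$.*

*Proof.* By Lemma 3.2 it suffices to treat $n=0$. Let $U\in\mathcal C_g$ and $x\in H^i(U)$, with $i>0$.

By Proposition 4.3(1), there is a finite-index subgroup $N_1\subset\Gamma_h$ with $\bar q(C\cap N_1)\subset U$. So we can form
$$\bar q^*x\in H^i(C\cap N_1).$$
By Proposition 2.4, this class vanishes on $C\cap N$ for some finite-index subgroup $N\subset N_1$. We may take $N$ torsion-free.

Then $q$ maps $C_0\cap N$ isomorphically onto a subgroup $V\subset\Gamma_{g,r}$, and the pullback of $x$ to $V$ is zero. By Proposition 4.3(2), $V$ is a congruence subgroup. Thus the class of $x$ maps to zero under
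$$H^i(\mathcal C_g)\to H^i(\mathcal C_{g,r}).$$
This map is an isomorphism by Lemma 3.2. Hence $\mathcal C_g$ is acyclic.

Finally, $K_g$ is the intersection of the open subgroups $\widehat U$ for $U\in\mathcal C_g$. Therefore
$$H^i(K_g)=\operatorname*{colim}_{U\in\mathcal C_g}H^i(\widehat U).\tag{$*$}$$
For $i=1,2$, the right-hand side injects into $H^i(\mathcal C_g)=0$, by Recollection 2.2. ∎

**Theorem 4.5** (Theorem B). *If $\Gamma_h$ is good for all sufficiently large $h$, then assertions (1)–(4) of Theorem B hold.*

*Proof.* For each prime $p$, choose an admissible $r$ so large that $\Gamma_h$ is good. Then Theorem 4.4 applies at every prime.

(1) This follows from Recollection 2.2, applied to each primary component of $M$.

(2) Since $H^1(K_g,\mathbf F_p)=0$ for all $p$, the group $K_{g,n}\cong K_g$ has no non-trivial finite solvable quotient. It is contained in $\widehat U$, and its image in $\widehat U/\widehat V=U/V$ is solvable, hence trivial. So $K_{g,n}\subset\widehat V$.

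(3) One implication is clear. Conversely, suppose that every maximal subgroup of finite index is a congruence subgroup. Then $K_{g,n}$ lies in the Frattini subgroup of $\widehat\Gamma_{g,n}$, which is pronilpotent [RZ10, §2.8]. A pronilpotent group with no non-trivial finite solvable quotient is trivial.

(4) If $\Gamma_g$ is good, then $H^i(\widehat U)=H^i(U)$ for every $U\in\mathcal C_g$. So $(*)$ gives $H^i(K_g)=H^i(\mathcal C_g)=0$ for all $i>0$. ∎

We end with the obstruction announced in Remark 1.3.

**Corollary 4.6.** *Suppose that some congruence subgroup of $\Gamma_{g,n}$ has a normal subgroup of prime index $p$ that is not a congruence subgroup. Then $\mathcal M_h$ is not an étale $K(\pi,1)$ for any $h$ as in Theorem A. If $p\in\{2,3\}$, this includes every $h\geq pg$.*

*Proof.* Under the hypothesis, $K_{g,n}\cong K_g$ surjects onto $\mathbf Z/p$. By Theorem 4.4, $\Gamma_h$ is not $p$-good. ∎
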